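\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tl}{\tilde}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\X}{X_{\lambda}}
\newcommand{\lst}{\lambda_{\mathrm{st}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The limit sets of finite-energy pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siefring showed that every contact manifold has a contact form and a compatible complex structure for which some finite-energy plane has a $2$-torus of periodic orbits as its limit set. We study which sets can replace the torus. In dimension three, a compact set is a limit set if and only if it is invariant under a positive contact circle action defined near it and is the limit set of a path in its complement. In every dimension, the limit sets with simply covered orbits are exactly those of embedded one-parameter families of closed Reeb orbits. Every finite-dimensional continuum with a fixed-point-free circle action is the limit set of a plane in all sufficiently high dimensions. In these results the complex structure can be prescribed. Moreover, every closed contact $3$-manifold has a single contact form for which nonconvergent planes exist for \emph{every} compatible complex structure.
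\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Let $(M,\xi)$ be a closed cooriented contact manifold of dimension $2n+1\ge3$, and let $\J(M,\xi)$ be the space of compatible complex structures on $\xi$. A contact form $\lambda$ and a $J\in\J(M,\xi)$ determine an almost complex structure on $\R\times M$. Hofer \cite{hofer} proved that at a puncture of a finite-energy pseudoholomorphic curve, the projection of the curve to $M$ accumulates on a union of periodic Reeb orbits, the \emph{limit set} of the puncture. This set is a single orbit if $\lambda$ is nondegenerate or Morse--Bott \cite{hwz1,hwz4,bourgeois}.

Hofer, Wysocki, and Zehnder expected this to fail for degenerate forms, and Siefring confirmed it. By \cite[Theorem 1.1]{siefring}, on every contact manifold there is a pair $(\lambda,J)$ admitting finite-energy planes and cylinders whose limit sets are $2$-tori. His curves are lifts of gradient flow lines, and both $\lambda$ and $J$ are chosen invariant under a local circle action. He also remarks that some of his planes may have more complicated limit sets, which project onto a torus. Two questions remain, and we know of no later work on either. Which sets are limit sets? And can uniqueness of the limit orbit be restored by a good choice of $J$?

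For a continuous map $v$ defined on $[0,\infty)$ or on $[0,\infty)\times S^1$, let $L(v)$ be the set of its subsequential limits as the first variable tends to infinity. We call a nonempty compact subset $Q$ of a manifold \emph{approachable} if $Q=L(c)$ for a path $c$ in the complement of $Q$. Closed connected hypersurfaces are approachable, and so is every continuum contained in a hyperplane. In the plane, an arc, a figure eight, and the pseudo-arc are approachable, while a disk and a theta graph are not. For $Q\subset\R^{2n}$, a \emph{copy of $S^1\times Q$} in $M$ is the image of $S^1\times Q$ under a smooth embedding $S^1\times U\to M$, where $U$ is an open neighborhood of $Q$.

\begin{theorem}\label{t:main}
Let $(M,\xi)$ be a closed contact manifold of dimension $2n+1$, and let $Q\subset\R^{2n}$ be compact.
\begin{enumerate}
\item[(a)] If $Q$ is approachable, there is a copy $K$ of $S^1\times Q$ with the following property. For every $J\in\J(M,\xi)$ there are a contact form $\lambda$ and an embedded finite-energy plane for $(\lambda,J)$ with limit set $K$.
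\item[(b)] If $Q$ is approachable and $n=1$, there are a copy $K$ of $S^1\times Q$ and a single contact form $\lambda$ such that, for every $J\in\J(M,\xi)$, some finite-energy plane for $(\lambda,J)$ has limit set $K$.
\item[(c)] If $Q$ is not approachable, no copy of $S^1\times Q$ is the limit set of a puncture, for any $(\lambda,J)$.
\end{enumerate}
\end{theorem}

Siefring's tori are the case where $Q$ is a circle; for cylinders see Remark \ref{r:cylinders}. Part (b) shows that on every closed contact $3$-manifold the contact form alone can force nonuniqueness of the limit orbit.

Limit sets need not be products, and to describe them we use two more notions. An \emph{orbit cylinder} is an injective immersion $v:[0,\infty)\times S^1\to M$, with image disjoint from $L(v)$, such that $\partial_tv=X_{\lambda_0}\circ v$ for the Reeb vector field of some contact form $\lambda_0$ for $\xi$. Its \emph{limit orbits} are the subsequential limits of the loops $v(\sigma,\cdot)$. A circle action on an open subset of $M$ is a \emph{positive contact action} if it preserves $\xi$ and its generator is positively transverse to $\xi$.

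\begin{theorem}\label{t:classification}
Fix $J\in\J(M,\xi)$, and consider the following conditions on a compact set $K\subset M$.
\begin{enumerate}
\item[(i)] $K$ is the limit set of a puncture of a finite-energy curve for some data $(\lambda,J')$.
\item[(ii)] For some $\lambda$, $K$ is the limit set of the positive puncture of an embedded finite-energy cylinder for $(\lambda,J)$.
\item[(iii)] $K=L(v)$ for an orbit cylinder $v$.
\item[(iv)] $K$ is approachable, and is invariant under a positive contact action on a neighborhood of $K$.
\end{enumerate}
If $\dim M=3$, the four conditions are equivalent. In every dimension $\mathrm{(iv)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(i)}$, and $\mathrm{(i)}$ implies that $K$ is approachable. In every dimension $\mathrm{(i)}$, $\mathrm{(ii)}$, and $\mathrm{(iii)}$ become equivalent if in each of them the limit orbits are required to be simply covered.
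\end{theorem}

The Reeb flow, rescaled so that the limit orbits have period $1$, is a circle action on any limit set. When the dimension is allowed to vary, we obtain all the actions that are not excluded for trivial reasons.

\begin{theorem}\label{t:abstract}
A space with a continuous circle action is equivariantly homeomorphic to a limit set if and only if it is nonempty, compact, connected, metrizable, and finite-dimensional, and the action has no fixed point. Such a space is realized by an embedded finite-energy plane in every contact manifold of sufficiently large dimension, with $J$ prescribed arbitrarily.
\end{theorem}

Two questions in dimension five and higher are not settled here. We do not know whether one contact form can serve for all $J$, and we do not know whether (i) implies (iii) when limit orbits are multiply covered.

Approachability has a precedent in the theory of ordinary differential equations. In the $2$-sphere it means being the boundary of a simply connected domain, which is Vinograd's description of the $\omega$-limit sets of flows \cite{vinograd}; see \cite{hajek-vivi} for a related condition in Banach spaces. From \cite{siefring} we take the ideas of using a flat perturbation of a periodic Reeb flow and of closing up a cylinder with a meridian disk of a transverse knot. Our necessary conditions adapt familiar tools for gradient-like equations: length estimates and finite-dimensional reduction \cite{simon}, convergence in the presence of a one-dimensional kernel \cite{hale-raugel}, and the dichotomy between exponential and slow decay \cite{merle-zaag}.

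Section \ref{s:background} collects the facts we need about finite-energy curves. In Section \ref{s:cylinders} we start with a surface and an arbitrary $J$ and solve for the contact form, and in Section \ref{s:planes} we cap off the resulting cylinders. Section \ref{s:necessary} proves the necessary conditions. Section \ref{s:all-J} proves Theorem \ref{t:main}(b), using winding numbers and automatic transversality.

Throughout, $S^1=\R/\Z$, contact forms define $\xi$ with its coorientation, and $C$ is a positive constant that may change from line to line. Punctures are always nonremovable and planes are nonconstant.

\section{Finite-energy curves and their limit sets}\label{s:background}

Let $\X$ be the Reeb vector field of $\lambda$, let $\varphi^t$ be its flow, and let $\pi:TM\to\xi$ be the projection along $\X$. We extend $J\in\J(M,\xi)$ to an almost complex structure $\tl J$ on $\R\times M$ by $\tl J\partial_a=\X$. In a holomorphic coordinate $s+it$, a map $\tl u=(a,u)$ is pseudoholomorphic for $(\lambda,J)$ if
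\[
a_s=\lambda(u_t),\qquad a_t=-\lambda(u_s),\qquad \pi u_t=J\pi u_s .
\]
These equations are unchanged if $\lambda$ and $a$ are multiplied by the same positive constant. The \emph{energy} is the supremum of $\int\tl u^*d(f(a)\lambda)$ over smooth nondecreasing $f:\R\to[0,1]$.

Near a puncture of a finite-energy curve we use coordinates $(s,t)\in[0,\infty)\times S^1$, so that the limit set is $L(u)$. With the metric $d\lambda(\cdot,J\cdot)$ on $\xi$, put
\[
\zeta=\pi u_s,\qquad \nu(s)=\|\zeta(s,\cdot)\|_{L^2},\qquad \A(s)=\int_{S^1}\lambda(u_t)\,dt .
\]
Then $\A'=\nu^2$, and $\A$ has a finite limit $T\ne0$, the \emph{mass}. For a plane the mass is positive and equals the energy. We write
\[
D(s)=T-\A(s)=\int_s^\infty\nu^2 .
\]

\begin{theorem}[Hofer \cite{hofer}; see also {\cite[Lecture 9]{wendl-sft}}]\label{t:hofer}
All derivatives of $\tl u$ of positive order are bounded on $[0,\infty)\times S^1$. Every sequence $s_k\to\infty$ has a subsequence along which $u(s_k+s,t)$ converges in $C^\infty_{loc}(\R\times S^1)$ to $\gamma(t)$, where $\dot\gamma=T\X(\gamma)$.
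\end{theorem}

These loops $\gamma$ are the \emph{limit orbits}. It follows that $L(u)$ is a compact connected invariant set on which $\varphi^T$ is the identity, and that $u_s\to0$.

In a flow box with coordinates $(\tau,y)$ and $\X=\partial_\tau$, the differential $dy$ identifies $\xi$ with $\R^{2n}$, $\zeta$ with $y_s$, and $J\zeta$ with $y_t$. Hence $\zeta_t=(J\zeta)_s$, that is,
\begin{equation}\label{e:zeta}
\zeta_s+J\zeta_t=J\,\partial_s(J\circ u)\,\zeta .
\end{equation}
By the similarity principle, $\pi\circ du$ either vanishes identically or has only isolated zeros, each of finite positive order (cf.\ \cite{hwz2}). Interior elliptic estimates give
\begin{equation}\label{e:sup}
\nu(s)\le\sup_t|\zeta(s,t)|\le C\sqrt{D(s-1)} .
\end{equation}

We need only the most elementary compactness statement.

\begin{lemma}\label{l:compactness}
Let $(\lambda_k,J_k)\to(\lambda,J)$ in $C^\infty$, and let $\tl u_k$ be planes for $(\lambda_k,J_k)$ with energies at most $E_k\to E<\infty$. After reparametrization and translation in $\R$, a subsequence converges in $C^\infty_{loc}$ to a plane for $(\lambda,J)$ of energy at most $E$.
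\end{lemma}

\begin{proof}
By Theorem \ref{t:hofer}, $|d\tl u_k|$ tends to zero at infinity in the Euclidean metric of $\C$. We may thus arrange that $\max|d\tl u_k|=|d\tl u_k(0)|=1$ and $a_k(0)=0$. Elliptic bootstrapping gives a nonconstant limit, and Fatou's lemma bounds its energy.
\end{proof}

\section{Orbit cylinders, circle actions, and pseudoholomorphic cylinders}\label{s:cylinders}

In this section we prove the implications $\mathrm{(iv)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(ii)}$ of Theorem \ref{t:classification}. The main result replaces the lifting of gradient lines in \cite[Theorem 3.1]{siefring} by a construction that requires no symmetry.

\begin{theorem}\label{t:cylinder}
Let $v$ be an orbit cylinder for $\lambda_0$, let $K=L(v)$, and let $J\in\J(M,\xi)$. There are a contact form $\lambda$ and a diffeomorphism $a:(0,\infty)\to\R$ such that the surface $(a(\sigma),v(\sigma,t))$ is an embedded finite-energy cylinder for $(\lambda,J)$. Its positive puncture has limit set $K$ and the same limit orbits as $v$. The form $\lambda$ agrees with $\lambda_0$ to infinite order along $K$, and can be taken arbitrarily $C^\infty$-close to $\lambda_0$.
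\end{theorem}

For a positive function $H$, the Reeb vector field $X$ of $\lambda_0/H$ is characterized by
\begin{equation}\label{e:hamiltonian}
\lambda_0(X)=H,\qquad d\lambda_0(\eta,X)=dH(\eta)\quad\text{for all }\eta\in\xi .
\end{equation}
Call an embedded annulus $v(\sigma,t)$ \emph{adapted} if $\lambda_0(v_\sigma)=0$ and $h:=\lambda_0(v_t)>0$. Any embedded annulus whose loops $v(\sigma,\cdot)$ are positively transverse to $\xi$ becomes adapted after the loops are reparametrized by following the characteristic foliation. The positive function
\[
q=d\lambda_0(v_\sigma,Jv_\sigma)/h
\]
does not depend on the choice of $\lambda_0$.

\begin{lemma}\label{l:jet}
Let $v$ be adapted, and let $a$ and $G$ be functions of $(\sigma,t)$ with $a_\sigma>0$ and $G>0$. Put
\[
V=G\Big(v_t-\frac{a_t}{a_\sigma}v_\sigma\Big)-\frac1{a_\sigma}Jv_\sigma .
\]
If $\lambda=\lambda_0/H$ satisfies $\lambda(v_t)=1/G$, then the surface $(a,v)$ has $\tl J$-invariant tangent planes if and only if $\X\circ v=V$. The two conditions $\lambda(v_t)=1/G$ and $\X\circ v=V$ prescribe the $1$-jet of $H$ along $v$, and they can be met if and only if
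\begin{equation}\label{e:ode}
a_\sigma G_\sigma=-q .
\end{equation}
\end{lemma}

\begin{proof}
The vector $\tl J(a_\sigma\partial_a+v_\sigma)=a_\sigma\X+Jv_\sigma$ has no $\partial_a$-component. It is therefore tangent to the surface exactly when it is a multiple of $v_t-(a_t/a_\sigma)v_\sigma$. Applying $\lambda$ shows that the multiple must be $a_\sigma G$. This proves the first claim.

The condition $H\circ v=hG$ prescribes $dH$ on the tangent plane of $v$. Since $\lambda_0(V)=hG$, the condition $\X\circ v=V$ prescribes $dH$ on $\xi$, by \eqref{e:hamiltonian}. These two subspaces span $TM$ and meet in $\R v_\sigma$. So the only compatibility condition is
\[
(hG)_\sigma=d\lambda_0(v_\sigma,V)=Gh_\sigma-hq/a_\sigma,
\]
which is \eqref{e:ode}. When it holds, a function with this jet is obtained from a tubular neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cylinder}]
Since $v^*d\lambda_0=0$ and $\lambda_0(v_t)=1$, the function $\lambda_0(v_\sigma)$ is independent of $t$. After shifting $t$ by a function of $\sigma$, we may assume that $v$ is adapted, with $h=1$. We look for a solution of \eqref{e:ode} of the form
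\begin{equation}\label{e:end}
a'(\sigma)=\frac1{\ep(\sigma)},\qquad G(\sigma,t)=1+\int_\sigma^\infty\ep(\sigma')q(\sigma',t)\,d\sigma' .
\end{equation}
The jet required of $H-1$ is then
\[
(H-1)\circ v=\int_\sigma^\infty\ep q\,d\sigma',\qquad dH|_\xi=-\ep\,d\lambda_0(\cdot,Jv_\sigma),
\]
which depends linearly on $\ep$ and makes sense also where $\ep=0$.

Choose smooth functions $\beta_j\ge0$ on $[0,\infty)$, with compact and locally finite supports, whose sum is positive exactly on $(0,\infty)$. The map $v$ is a proper embedding into $M\setminus K$. Hence the jet corresponding to $\ep=\beta_j$ is that of a function $H_j$ with compact support in $M\setminus K$. Put $\ep=\sum\ep_j\beta_j$ and $H=1+\sum\ep_jH_j$, where the numbers $\ep_j>0$ decrease so fast that $\ep\le1$ and the second series converges in $C^\infty$. Then $H-1$ is flat along $K$ and is as small as we wish. Since $\ep\le1$ and $\ep(\sigma)\le C\sigma$ near $0$, the function $a$ maps $(0,\infty)$ onto $\R$.

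By Lemma \ref{l:jet}, $(a,v)$ is an embedded $\tl J$-holomorphic surface for $\lambda=\lambda_0/H$. We have $\int_{S^1}\lambda(v_t)\,dt\le1$, so the energy is at most $1$ by Stokes' theorem. The Dirichlet integral of $a$ over $\{a_0\le a\le a_1\}$ is $\int da\wedge v^*\lambda\le a_1-a_0$. If this annulus is conformal to $[0,m]\times S^1$, the same integral is at least $(a_1-a_0)^2/m$. Thus $m\ge a_1-a_0$, and both ends are punctures. The end $\sigma\to\infty$ has mass $1$ and limit set $K$, and $\X=X_{\lambda_0}$ on $K$.
\end{proof}

To produce orbit cylinders we must make paths injective without losing limit points. The case $N=1$ of the next lemma suffices except in Section \ref{s:necessary}.

\begin{lemma}\label{l:ray}
Let $Q$ be a nonempty compact subset of a metric space. Let $W_1,\dots,W_N$ be subspaces disjoint from $Q$ that are smooth manifolds of dimension at least two. Assume that near any common point of two of them, one is a submanifold of the other. Let $c$ be a locally finite concatenation of paths, each in a single $W_i$, such that $\dist(c(\sigma),Q)\to0$ and $L(c)=Q$. Then there is an injective path $r$ with these last two properties that is locally a smooth immersion into one of the $W_i$.
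\end{lemma}

\begin{proof}
We may assume that $c$ is a concatenation of smooth embedded arcs, each in one $W_i$. Each arc meets only finitely many others. Follow the first arc until it first hits the last arc that meets it, switch to that arc, and repeat. This gives an injective piecewise smooth path. Near a corner both arcs lie in one manifold of dimension at least two, so we can replace the corner by a smooth embedded arc through the same point. The resulting path $r$ tends to $Q$ and meets $c$ at arbitrarily late times, but $L(r)$ may be too small.

Fix $p\in Q$, $\delta>0$, and a compact initial segment of $r$. Choose a finite piece of $c$ that starts on $r$, ends within $\delta$ of $p$, stays within $\delta$ of $Q$, and misses the initial segment. We modify $r$ near this piece so that it passes in turn through the endpoint of each arc of the piece. Suppose that $r$ meets such an arc $c'\subset W_i$, and let $y$ be the last point of $c'$ on $r$. Near $y$, both $r$ and $W_i$ lie in a single manifold. We can therefore reroute $r$ in a small ball so that it lies in $W_i$ near $y$ and still meets the remainder of $c'$ only at $y$. An isotopy of $W_i$, supported in a neighborhood of this remainder that misses the rest of $r$, then drags $y$ to the endpoint of $c'$.

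After finitely many such moves $r$ passes within $\delta$ of $p$, and it has changed only on a compact interval. Repeat this with $\delta_j\to0$ and points $p_j$ accumulating everywhere on $Q$. After the $j$th step, enlarge the protected initial segment so that it contains the visit near $p_j$ and so that the rest of the path stays within $\delta_j$ of $Q$. The union of the protected segments is the required path.
\end{proof}

\begin{lemma}\label{l:action}
If $K$ satisfies condition $\mathrm{(iv)}$ of Theorem \ref{t:classification}, then $K=L(v)$ for an orbit cylinder $v$. If the action is free, the limit orbits are simply covered.
\end{lemma}

\begin{proof}
The set $K$ is connected, so we may assume that the action is effective and is defined on a connected neighborhood $O$. Its generator $Z$ is the Reeb vector field of $\lambda/\lambda(Z)$, and this form extends from a smaller neighborhood of $K$ to $M$. By the principal orbit theorem \cite[Theorem IV.3.1]{bredon}, the free orbits are dense in every connected invariant open set, and their orbit space is connected. Cover a path approaching $K$ by a chain of such sets in $O\setminus K$, with diameters in $O/S^1$ tending to zero. This gives a path with limit set $K/S^1$ in the $2n$-manifold of free orbits in $O\setminus K$. Apply Lemma \ref{l:ray}, lift the resulting path to a path $\tl r$ in $O$, and put $v(\sigma,t)=t\cdot\tl r(\sigma)$.
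\end{proof}

\section{Finite-energy planes with prescribed limit sets}\label{s:planes}

Here we prove Theorem \ref{t:main}(a) and Theorem \ref{t:abstract}. Every nonempty open subset of $M$ contains a transverse knot. Such a knot has a neighborhood $\T=\{(\theta,z)\in S^1\times\C^n:|z|\le r_0\}$ on which $\xi$ is the kernel of
\[
\lst=d\theta+\tfrac12\sum_j(x_j\,dy_j-y_j\,dx_j);
\]
see \cite{geiges}. We use polar coordinates $w=\sigma e^{2\pi it}$ on $\C$.

\begin{theorem}\label{t:cap}
Let $v:\C\to\operatorname{int}\T$ be an injective immersion with $v(w)=(0,w,0,\dots,0)$ near $0$. Assume that the loops $v(\sigma,\cdot)$ are positively transverse to $\xi$, that $v$ is an orbit cylinder for $\sigma\ge\sigma_1$, and that $v(\C)$ is disjoint from $K=L(v)$. Then for every $J\in\J(M,\xi)$ there are a contact form $\lambda$ and an embedded finite-energy plane for $(\lambda,J)$ with limit set $K$ and the same limit orbits as $v$.
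\end{theorem}

\begin{proof}
We first make the surface holomorphic near $p=v(0)$. The flows of cut-off contact Hamiltonians that are quadratic in $z$ fix $p$ and realize every linear symplectic map of $\xi_p$. After pulling back $J$ by such a contactomorphism, supported away from $K$, we may assume that $J(p)=i$.

By \cite[Proposition 1.1]{ivashkovich-rosay} and a rescaling of the domain, there is a local pseudoholomorphic disk with any prescribed first and second derivatives along the real axis at $0$. Write $w=x+iy$, and take such a disk $\tl u=(a,u)=(a,\theta,z)$ for $(\lst,J)$ with
\[
\tl u(0)=(0,p),\qquad \tl u_x(0)=\partial_{x_1},\qquad \tl u_{xx}(0)=\tfrac12\partial_a .
\]
Then $z=(w,0,\dots,0)+O(|w|^2)$, and
\[
a_x=\theta_y+x/2+O(|w|^2),\qquad a_y=-\theta_x+y/2+O(|w|^2).
\]
So the quadratic part of $a-|w|^2/4+i\theta$ is holomorphic. Its second $x$-derivative vanishes, and hence $\theta=O(|w|^3)$. Let $\chi$ be a cutoff function equal to $1$ near $0$, and replace $v$ by $v+\chi(|w|/\delta)(u-v)$. As $\delta\to0$ the change is $C^1$-small, and the pullback of $\lst$ is $\frac12(x\,dy-y\,dx)+O(|w|^2)$ uniformly in $\delta$. For small $\delta$ the new map is therefore still an embedding with positively transverse loops, and it agrees with $u$ near $0$.

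Reparametrize the loops so that $v$ is adapted for $\sigma>0$ and is still an orbit cylinder for $\sigma\ge\sigma_1$. On the small disk $a_\sigma>0$, because $da=u^*\lst\circ i$. By Lemma \ref{l:jet}, the disk gives a solution $(a,G)$ of \eqref{e:ode} up to and slightly beyond some $\sigma_0>0$. Formula \eqref{e:end} gives another solution for $\sigma>\sigma_1$. Fix $\sigma_2>\sigma_1$. Replacing $\lst$ by $c\lst$ changes the first solution to $(ca,G/c)$, so we can arrange that $G(\sigma_0,t)>G(\sigma_2,t)$ for all $t$.

We now join the two solutions. Choose $P>0$ on $[\sigma_0,\sigma_2]\times S^1$ that equals $-G_\sigma$ near both ends and satisfies $\int P\,d\sigma=G(\sigma_0,t)-G(\sigma_2,t)$. Let $b_1,b_2:(\sigma_0,\sigma_2)\to[0,1]$ have disjoint compact supports, each being $1$ on some interval. For $\tau\in[0,1)$ put
\[
P_\tau=P\big(1-\tau b_1+\tau k(t)b_2\big),\qquad k(t)=\frac{\int Pb_1\,d\sigma}{\int Pb_2\,d\sigma},\qquad I(\tau,t)=\int_{\sigma_0}^{\sigma_2}\frac q{P_\tau}\,d\sigma .
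\]
The integral of $P_\tau$ is independent of $\tau$. The function $I$ is convex in $\tau$ and tends to infinity as $\tau\to1$. Add to the outer function $a$ a constant so large that $a(\sigma_2,t)-a(\sigma_0,t)>I(0,t)$ for all $t$. Then
\[
I(\tau,t)=a(\sigma_2,t)-a(\sigma_0,t)
\]
has a unique solution $\tau(t)$. By convexity $\partial_\tau I>0$ there, so $\tau(t)$ is smooth. Integrating $G_\sigma=-P_{\tau(t)}$ and $a_\sigma=q/P_{\tau(t)}$ gives a smooth solution of \eqref{e:ode} for all $\sigma>0$.

The corresponding jet is realized near $p$ by $c\lst$, near $K$ by the form of Theorem \ref{t:cylinder}, and along the remaining compact annulus by Lemma \ref{l:jet}. Patching the functions $H$ by a partition of unity preserves positivity and their common jet. For the resulting form $\lambda$, the surface $(a,v)$ is an embedded holomorphic disk whose end is the positive puncture of Theorem \ref{t:cylinder}. It is thus a finite-energy plane.
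\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Lemma \ref{l:ray} gives a smooth embedded ray $r$ in $\R^{2n}\setminus Q$ with $L(r)=Q$. Remove a small open ball around $r(0)$ from $S^{2n}=\R^{2n}\cup\{\infty\}$. What remains is a closed disk $\Delta$ with $Q$ in its interior, and the rest of $r$ starts on $\partial\Delta$ and then stays in the interior.

The action $t\cdot(\theta,z)=(\theta,e^{2\pi it}z)$ is a free positive contact action on $\operatorname{int}\T\cap\{z\ne0\}$. Let $W$ be its orbit space. A small punctured disk $\{(0,w,0,\dots,0):0<|w|\le\delta\}$ projects to a half-open arc in $W$. Embed $\Delta$ in $W$ so that it meets this arc only at the endpoint, where the arc continues smoothly as $r$. The circle bundle is trivial over $\Delta$, so the preimage $K$ of $Q$ is a copy of $S^1\times Q$. The preimage of the extended ray, together with the center of the disk, satisfies the hypotheses of Theorem \ref{t:cap}.
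\end{proof}

\begin{remark}\label{r:cylinders}
Given two approachable sets $Q_\pm$, we can instead embed two disjoint disks in $W$ and join their rays to form a line. At the end $\sigma\to-\infty$ we use $G=1-\int_{-\infty}^\sigma\ep q$ in \eqref{e:end}, and we join the two ends as in the proof of Theorem \ref{t:cap}. For any $J$ this gives an embedded finite-energy cylinder whose two limit sets are copies of $S^1\times Q_\pm$. These constructions constrain $\lambda$ only inside $\T$. So they do not need $M$ to be closed, and by using two disjoint knots we get planes and cylinders for the same $\lambda$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:abstract}]
Necessity follows from Theorem \ref{t:hofer}. Conversely, let $K$ be such a space. The orders of the stabilizers are bounded, since otherwise compactness would give a fixed point. Mostow's theorem \cite{mostow} says that a finite-dimensional separable metric space with an action of a compact Lie group, having finitely many orbit types, embeds equivariantly in a finite-dimensional representation. Thus $K\subset\R^k\oplus\C^l$, with trivial action on $\R^k$ and positive weights on $\C^l$, and $K$ misses $\R^k\oplus0$. The map $(y,z)\mapsto(z,y_1z,\dots,y_kz)$ removes the trivial summand. Hence for all large $n$ we may regard $K$ as a small invariant subset of $\C^{n-1}\setminus\{0\}$, with positive weights.

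Let the circle act on $\T\subset S^1\times\C\times\C^{n-1}$ trivially on $\theta$, with weight one on $z_1$, and with these weights on $\C^{n-1}$. This is a positive contact action on $\{z\neq0\}$. Place $K$ in $\{\theta=\frac12,\ z_1=0\}$. Since $K$ is connected, there is a smooth path $c$ in a small ball of $\C^{n-1}$ that vanishes for small $\sigma$ and has $L(c)=K$. Choose an injective immersed path $(\theta(\sigma),\rho(\sigma))$, with $\rho>0$ small, that equals $(0,\sigma)$ for small $\sigma$ and tends to $(\frac12,0)$. Theorem \ref{t:cap} applies to $v(\sigma,t)=t\cdot(\theta(\sigma),\rho(\sigma),c(\sigma))$, whose limit orbits are the orbits of the given action on $K$.
\end{proof}

\section{Necessary conditions on a limit set}\label{s:necessary}

The following theorem supplies the remaining implications of Theorem \ref{t:classification}. It also gives Theorem \ref{t:main}(c), because a path approaching a copy of $S^1\times Q$ eventually projects to a path approaching $Q$.

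\begin{theorem}\label{t:necessary}
The limit set $K$ of a puncture is approachable. If $\dim M=3$, it is invariant under a positive contact action on a neighborhood. If the limit orbits are simply covered, it is the limit set of an orbit cylinder with simply covered limit orbits.
\end{theorem}

If $K$ is a single orbit, it is the core of a neighborhood $\T$, and everything follows from Lemma \ref{l:action} applied to rotation in $\theta$. For the rest of the section we assume that $K=L(u)$ is not a single orbit. In particular $D(s)>0$ for all $s$. We first show that the curve moves slowly compared with its distance from $K$.

\begin{lemma}\label{l:slow}
As $s\to\infty$ we have $\min_t\dist(u(s,t),K)\big/\sqrt{D(s-1)}\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the quotient is bounded along $s_k+1\to\infty$. We may assume that $u(s_k,0)\to p\in K$. Let $\Sigma\subset\R^{2n}$ be a small disk transverse to the flow, with $p$ as its origin, and put $Y=K\cap\Sigma$. Let $\tau(y)$ be the return time close to $T$, and let $\psi(y)=\varphi^{\tau(y)}(y)$. Define
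\[
S(y)=\tau(y)+\int_{[\psi(y),y]}\lambda,
\]
where the integral is over a straight segment. Since $\psi^*\lambda-\lambda=d\tau$ on $\Sigma$, we have $|dS(y)|\le C|\psi(y)-y|$. On $Y$ we have $S=T$ and $dS=0$.

While $s$ is large and $u(s,\cdot)$ is near the orbit of $p$, choose $t(s)$ smoothly with $u(s,t(s))\in\Sigma$, and write
\[
u(s,t(s)+t)=\varphi^{\vartheta(s,t)}(y(s,t)),\qquad 0\le t\le1,\quad y(s,t)\in\Sigma,\quad\vartheta(s,0)=0 .
\]
Both derivatives of $y$ are $O(|\zeta|)$. Also $\psi(y(s,1))=y(s,0)$, and $\A(s)=\tau(y(s,1))+\int_{y(s,\cdot)}\lambda$. The path $y(s,\cdot)$ has length $O(\nu)$, so Stokes' theorem gives $\A(s)=S(y(s,1))+O(\nu^2)$. For $\bar y(s)=\int_0^1y(s,t)\,dt$ we conclude that
\begin{equation}\label{e:local}
|y-\bar y|+|\bar y'|+|dS(\bar y)|\le C\nu,\qquad |\A-S(\bar y)|\le C\nu^2 .
\end{equation}

Put $d=\dist(\bar y,Y)$, let $w$ be the vector to $\bar y$ from a nearest point of $Y$, and let $E$ be the Hessian of $S$ at $0$. As $\bar y\to0$,
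\[
S(\bar y)-T=\tfrac12\langle Ew,w\rangle+o(1)d^2,\qquad dS(\bar y)=Ew+o(1)d .
\]
Since $E$ is symmetric, $|\langle Ew,w\rangle|\le C|Ew|^2$. Hence for each $\delta>0$ there is an $r>0$ such that
\[
D\le C\nu^2+\delta d^2\qquad\text{when }|\bar y|\le r,
\]
with $C$ independent of $\delta$. If in addition $\delta d^2\le D/2$, then $D\le2C\nu^2$. Since $-(\sqrt D)'=\nu^2/(2\sqrt D)$, this gives
\begin{equation}\label{e:length}
|\bar y'|\le-C_1(\sqrt D)',
\end{equation}
with $C_1$ independent of $\delta$.

By our assumption, \eqref{e:sup}, and \eqref{e:local}, we have $d(s_k+1)\le C\sqrt{D(s_k)}$. Also $|\bar y(s_k+1)-\bar y(s_k)|\le C\sqrt{D(s_k)}$. So after enlarging $C_1$ we have $d(s_k)\le C_1\sqrt{D(s_k)}$ for all large $k$. Choose $\delta$ with $\delta C_1^2<1/2$, then $r$, and then a large $s_*$ with $C_1\sqrt{D(s_*)}<r/2$. Integrate \eqref{e:length} backward from $s_k$. For as long as it applies, we get
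\[
|\bar y(s)|\le|\bar y(s_k)|+C_1\sqrt{D(s)},\qquad d(s)\le C_1\sqrt{D(s)} .
\]
For large $k$ and $s\ge s_*$ these inequalities imply $|\bar y|<r$ and $\delta d^2<D/2$. They therefore hold on all of $[s_*,s_k]$. Letting $k\to\infty$, we find that $u(s,\cdot)$ lies within $C(\sqrt{D(s)}+\nu(s))$ of the orbit of $p$ for every $s\ge s_*$. So $K$ is that orbit, a contradiction.
\end{proof}

In particular $u(s,t)\notin K$ for large $s$. Since $u_s\to0$, the path $s\mapsto u(s,s)$ has limit set $K$. This proves that $K$ is approachable.

We next deform the loops of the curve into closed orbits of another contact form. Rescale so that $|T|=1$. Fix a Riemannian metric on $M$, and let $\Lambda=H^1(S^1,M)$, on which rotation acts by isometries. Let $\K\subset\Lambda$ be the compact set of loops $t\mapsto\varphi^t(p)$ with $p\in K$. Put
\[
F(\gamma)=\dot\gamma-\X(\gamma),\qquad \bD_\gamma=\nabla_t-\nabla\X .
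\]
Let $E_m(\gamma)\subset L^2(\gamma^*TM)$ be the span of the first $m$ eigenvectors of $\bD_\gamma\bD_\gamma^*$. These spaces form a smooth equivariant bundle over the open set where the $m$th and $(m+1)$st eigenvalues differ.

\begin{lemma}\label{l:reduction}
Let $\gamma_0\in\K$ and $m=\dim\ker\bD_{\gamma_0}$. For a sufficiently small invariant neighborhood $\U$ of $\gamma_0$, the set $\N=\{\gamma\in\U:F(\gamma)\in E_m(\gamma)\}$ has the following properties.
\begin{enumerate}
\item It is an invariant $m$-manifold of smooth loops containing $\K\cap\U$. On a smaller invariant neighborhood, $\dist(\gamma,\N)\le C\|F(\gamma)\|_{L^2}$.
\item The map $\gamma\mapsto\gamma(0)$ embeds $\N$ as a submanifold $N\subset M$. The loops of $\N$, reparametrized so that $\lambda(\dot\gamma)$ is constant, are the orbits of a smooth circle action on $N$. Let $Z$ be its generator.
\item Near $N$ there is a $1$-form $\lambda'$ with $\lambda'(Z)=1$ and $i_Zd\lambda'=0$ at all points of $N$. At points of $K$ it satisfies $\lambda'=\lambda$, and $d\lambda'(\eta,J\eta)>0$ for $0\ne\eta\in\xi$.
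\end{enumerate}
\end{lemma}

\begin{proof}
The linearization of $F$ at $\gamma_0$ is the index zero operator $\bD_{\gamma_0}$, whose image is $E_m(\gamma_0)^\perp$. The implicit function theorem, applied to the component of $F$ in $E_m^\perp$, gives the manifold and the estimate in (1), with $T_{\gamma_0}\N=\ker\bD_{\gamma_0}$. If $\gamma\in H^k$, the eigenvectors lie in $H^k$, and so $\gamma\in\N$ implies $\gamma\in H^{k+1}$. The same construction in each $H^k$ thus gives the same manifold, and evaluation $\N\times S^1\to M$ is smooth.

Elements of $\ker\bD_{\gamma_0}$ and rotations of $\gamma_0$ are determined by their values at any one time. So evaluation at $0$ is an embedding near $S^1\cdot\gamma_0$, and $N$ contains all points of $K$ near $\gamma_0$. Rotation gives a circle action on $N$, with generator $Z_0$ say. Let $\alpha$ be the function on $N$ corresponding to $\gamma\mapsto\int\gamma^*\lambda$. Then $Z=\alpha Z_0/\lambda(Z_0)$ generates the action in (2).

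For (3), let $\lambda_N$ be the average of $\lambda|_N$ under this action, divided by $\alpha$. It is invariant and $\lambda_N(Z)=1$, so $i_Zd\lambda_N=0$. At points of $K$ we have $Z=\X$ and $\alpha=1$. We also have $d\alpha=0$ there, since closed orbits are critical points of $\int\gamma^*\lambda$. Hence the Lie derivative $d\alpha+i_Zd\lambda|_N$ of $\lambda|_N$ vanishes at points of $K$, and so does $\beta=\lambda_N-\lambda|_N$. Along $\gamma_0$, the linearized action agrees modulo $Z$ with the linearized Reeb flow, and thus preserves $d\lambda|_N$. So $d\beta=0$ along $\gamma_0$.

Let $\Pi$ retract a tubular neighborhood onto $N$, and put $\lambda''=\lambda+\Pi^*\beta$. The covector $i_Zd\lambda''$ vanishes on $TN$. It therefore equals $dg$ along $N$ for some function $g$ vanishing on $N$. The form $\lambda'=(1+g)\lambda''$ satisfies the required equalities. Along $\gamma_0$ we have $d\lambda'|_\xi=d\lambda|_\xi$, so the required inequality holds after shrinking the neighborhoods.
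\end{proof}

Choose finitely many such data $(\U_i,m_i,\N_i,N_i,\lambda_i')$, and invariant open sets $\U_i'$ that cover $\K$, satisfy $\overline{\U_i'}\subset\U_i$, and carry the estimate in (1). If $m_i\le m_j$, then on $\U_i\cap\U_j$ the manifold $\N_i$ is a submanifold of $\N_j$, because $E_{m_i}\subset E_{m_j}$. Let $\N^\ep$ be the set of loops in $\bigcup_i(\N_i\cap\U_i')$ at distance less than $\ep$ from $\K$.

\begin{lemma}\label{l:thickening}
For small $\ep$, two loops of $\N^\ep$ that meet differ by a rotation. Moreover, there are a contact form $\lambda_0$ for $\xi$ and a diffeomorphism between neighborhoods of $K$, fixing $K$ pointwise, that takes the reparametrized loops of $\N^\ep$ to $1$-periodic Reeb orbits of $\lambda_0$.
\end{lemma}

\begin{proof}
Given $\gamma\in\K$, choose $i$ with $m_i$ maximal subject to $\gamma\in\overline{\U_i'}$. Near $S^1\cdot\gamma$ we have $\N^\ep\subset\N_i$. So the image of $\gamma$ has a neighborhood $O$, in the domain of $\lambda_i'$, such that for small $\ep$ every loop of $\N^\ep$ meeting $O$ belongs to $\N_i$. Finitely many such sets cover $K$, and the first claim follows from Lemma \ref{l:reduction}(2).

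Extend an invariant bump function on $N_i$ to a function $\chi\ge0$ that is supported in $O$ and positive on $\gamma$. It is constant on every loop of $\N^\ep$. Normalizing finitely many of these functions gives a partition of unity $\chi_l$ near $K$ with the same property. Put $\lambda'=\sum_l\chi_l\lambda'_{i(l)}$. Along each loop of $\N^\ep$ we have $\lambda'(Z)=1$ and
\[
i_Zd\lambda'=\sum_l\big(d\chi_l(Z)\lambda'_{i(l)}-d\chi_l\big)=0 .
\]
At points of $K$ we have $\lambda'=\lambda$ and $d\lambda'=\sum\chi_l\,d\lambda'_{i(l)}$, which tames $J$ on $\xi$. So the forms $(1-\tau)\lambda+\tau\lambda'$, $0\le\tau\le1$, satisfy the contact condition near $K$. The vector field in the proof of Gray's stability theorem \cite{geiges} vanishes on $K$, since $\lambda'-\lambda$ does. Its time-one map $\Psi$ is thus defined near $K$ and fixes $K$, and $\Psi^*\lambda'$ defines $\xi$. Extend this form from a smaller neighborhood to a contact form $\lambda_0$ on $M$. The required diffeomorphism is $\Psi^{-1}$.
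\end{proof}

\begin{proof}[Proof of Theorem \ref{t:necessary}]
Approachability was shown above. Let $\gamma_s$ be the loop $t\mapsto u(s,Tt)$, reparametrized with the same initial point so that $\lambda(\dot\gamma_s)$ is constant. These loops approach $\K$, and by \eqref{e:sup}
\[
\|F(\gamma_s)\|_{L^2}\le C(D(s)+\nu(s))\le C\sqrt{D(s-1)} .
\]
Choose increasing times $s_j\to\infty$ with $\dist(\gamma_{s_j},\gamma_{s_{j+1}})\le\delta_j:=\sqrt{D(s_j-1)}$. For large $j$, a ball of fixed radius about $\gamma_{s_j}$ lies in some $\U_i'$, and we pick a loop in $\N_i$ within $C\delta_j$ of $\gamma_{s_j}$. Two consecutive choices lie in the larger of their two manifolds, and can be joined there by a path of diameter at most $C\delta_j$. By Lemma \ref{l:slow}, for large $j$ all loops on this path are disjoint from $K$. We obtain a path in $\N^\ep\setminus\K$ whose limit set, modulo rotation, is $\K/S^1$.

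We claim that $m_i\ge3$ for all $i$. Let $\gamma_0$ be the loop used to define $\N_i$. Modulo rotation, $\gamma_s$ comes arbitrarily close to $\gamma_0$ and leaves a fixed neighborhood of it infinitely often. Apply the preceding construction in this neighborhood, using only $\N_i$. It gives paths in $(\N_i\setminus\K)/S^1$ that run from points arbitrarily close to $\gamma_0$ out to a fixed distance, and whose distance from $\K/S^1$ tends uniformly to zero. If $m_i\le2$, then $\N_i/S^1$ is a point or an interval near $\gamma_0$. The first case is impossible. In the second, infinitely many of the paths share a point. That point must lie in $\K/S^1$, a contradiction.

If $\dim M=3$, it follows that every $N_i$ is open in $M$. The loops of $\N^\ep$ then fill a neighborhood of $K$. By Lemma \ref{l:thickening}, the Reeb flow of $\lambda_0$ is a positive contact action near $K$ that preserves $K$.

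If the limit orbits are simply covered, we can take the $\U_i$ so small that rotation acts freely on them. The sets $((\N_i\cap\U_i'\cap\N^\ep)\setminus\K)/S^1$ are then manifolds of dimension at least two in $\Lambda/S^1$, and Lemma \ref{l:ray} applies to them. The loops over the resulting injective path sweep out an injectively immersed cylinder, disjoint from $K$ and with limit set $K$. By Lemma \ref{l:thickening}, its image under $\Psi^{-1}$ is the required orbit cylinder.
\end{proof}

\section{A single contact form for all complex structures}\label{s:all-J}

In this section $\dim M=3$, and we prove Theorem \ref{t:main}(b). We build a form on a solid torus for which every plane of energy at most $1$ in the solid torus has the desired limit set, whatever $J$ is. We then show that such a plane always exists.

Let $Q$ be approachable, and take the disk $\Delta\supset Q$ and the ray $r$ from the proof of Theorem \ref{t:main}(a). Embed $\Delta$ in the part $1<x<3$ of the annulus $S^1\times[0,5]=\{(\theta,x)\}$, and put $\Gamma=\{x=4\}$.

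\begin{lemma}\label{l:function}
There is a smooth function $B$ on the annulus with the following properties.
\begin{enumerate}
\item $B=x$ near the boundary, $B>0$ in the interior, and $B=\frac34+(x-4)^4$ near $\Gamma$.
\item $B-1$ is flat along $Q$, and the set of critical points with $B\le1$ is $\Gamma\cup Q$.
\item If $c$ is a path in $\{B<1\}$ with $L(c)\subset Q$, then $L(c)=Q$.
\item For every $\eta>0$, some path in $\{B<1+\eta\}$ joins $\{x=0\}$ to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two parallel copies $r_\pm$ of $r$, in a tubular neighborhood whose width tends to zero. Extend them disjointly outside $\Delta$, so that $r_-$ starts on $\{x=1\}$ and $r_+$ on $\{x=3\}$. Let $\Omega_-$ be the union of $\{x\le1\}$ and a thin closed band around $r_-$. Let $\Omega_+$ be the union of $\{3\le x\le4\}$ and such a band around $r_+$. With corners rounded, these are disjoint surfaces, closed in the complement of $Q$. Each is diffeomorphic to $(S^1\times[0,1])\setminus\{(0,1)\}$. We choose the second coordinate $y$ to equal $x$ on $\Omega_-$ and $4-x$ on $\Omega_+$ wherever $y\le\frac12$, and we extend the coordinates to a collar beyond $y=1$.

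Choose compactly supported functions $\beta_j\ge0$ in these coordinates whose positivity sets cover $\Omega_-\cup\Omega_+$. The function $\int_1^y\beta_j\,dy$ has compact support in $\Omega_-\cup\Omega_+$. Cutting it off in the collars gives a function $b_j$ on $\{x\le4\}$ that vanishes near $Q$, is nonnegative off $\Omega_-\cup\Omega_+$, and has $\partial_yb_j=\beta_j$ on $\Omega_\pm$. Let $b_0\geq0$ be a smooth function that vanishes exactly on $\Omega_-\cup\Omega_+\cup Q$ and is flat there. For sufficiently small $\ep_j>0$, the function
\[
B=1+b_0+\sum_{j\ge1}\ep_jb_j
\]
is smooth, and $B-1$ is flat along $Q$. On $\Omega_\pm$ it satisfies $\frac78<B\le1$ and $\partial_yB>0$, and off $\Omega_-\cup\Omega_+\cup Q$ it exceeds $1$. On $\{y\le\frac12\}$, interpolate by a monotone cutoff to the smaller functions $x$ and $\frac34+(x-4)^4$. This keeps $\partial_yB>0$ for $y>0$. Extend over $4<x\le5$ by a suitable function of $x$ with positive derivative. Then (1) and (2) hold.

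A path as in (3) eventually lies in one of the two bands and leaves every compact subset of it. It therefore crosses all sufficiently late cross-sections, and so accumulates on all of $Q$. For (4), go out along $r_-$, cross a small disk about a point of $Q$, and return along $r_+$.
\end{proof}

Fix a contact form $\lambda_1$ on $M$ that equals $\lst$ near a transverse knot. For a large constant $\kappa$, use the coordinates $x=\kappa\pi|z|^2$ and $\phi=\arg z/2\pi$, and from now on let $\T=\{x\le5\}$. Put $A=B/x$ on $\T$ and $A=1$ elsewhere, and let $\lambda_B=\kappa A\lambda_1$. On $\T$ minus its core,
\begin{equation}\label{e:model}
\lambda_B=B\Big(d\phi+\frac\kappa x\,d\theta\Big),\qquad X_{\lambda_B}=Y-\frac{A_x}{A^2}\,\partial_\phi,\qquad Y=\frac{B_x\partial_\theta-B_\theta\partial_x}{\kappa A^2} .
\end{equation}
The solid torus $\T$ is invariant. We call the $\phi$-circles \emph{meridians}. The meridian over a critical point of $B$ is a closed orbit of period $B\ge\frac34$.

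A nonconstant periodic orbit of a vector field on Euclidean space with Lipschitz constant $C$ has period at least $2\pi/C$ \cite{yorke}. Applying this to $\kappa Y$ on a planar annulus shows that all other closed orbits in $\T$ have period at least $\kappa/C$. The same holds outside $\T$, where $\lambda_B=\kappa\lambda_1$. We fix $\kappa$ so large that every closed orbit of period less than $\frac32$ is a simply covered meridian over a critical point. We can do this uniformly for all functions $B'$ that are $C^2$-close to $B$ and equal to $B$ outside a small neighborhood of $Q$. The next lemma applies to these functions as well.

Along loops close to a meridian, we measure winding numbers of sections of $\xi$ relative to $\partial_x$. This section has winding number $1$ in a trivialization of $\xi$ over $\T$. For a plane in $\T$, with coordinate $e^{2\pi(s+it)}$, the winding number of $\zeta(s,\cdot)$ in that trivialization is $1$ plus the number of enclosed zeros of $\pi\circ du$. Hence for a plane in $\T$ of energy less than $\frac32$, and for large $s$ with $\zeta(s,\cdot)$ nowhere zero,
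\begin{equation}\label{e:winding}
\operatorname{wind}\zeta(s,\cdot)=\#\{\text{zeros of $\pi\circ du$ inside the circle}\}\ge0 .
\end{equation}

We use the following facts from \cite[Section 3]{hwz2} about the asymptotic operator $-J\nabla_t$ of a closed orbit, where $\nabla_t$ is defined by the linearized flow. Its eigenvectors vanish nowhere. Their winding number is a nondecreasing function of the eigenvalue, and each integer belongs to exactly two eigenvalues, counted with multiplicity. For a nondegenerate orbit with Conley--Zehnder index $\mu$, the largest winding number of a negative eigenvalue is $\lfloor\mu/2\rfloor$.

\begin{lemma}\label{l:plane-estimates}
Let $J$ be arbitrary, and let $u$ be a plane in $\T$ of energy less than $\frac32$. Assume that its limit orbits lie over points where the Hessian of $B$ vanishes. Let $p(s,t)$ be the projection of $u$ to the annulus, let $\bar p(s)$ be the mean of the small loop $p(s,\cdot)$, and put $g=|dB(\bar p)|$. Then for large $s$
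\begin{equation}\label{e:mean}
g+|\bar p'|\le C\nu,\qquad|\A-B(\bar p)|\le C\nu^2 .
\end{equation}
Moreover, there is no constant $C$ such that $D\le C\nu^2$ for all large $s$. In particular, the limit orbits do not lie over $\Gamma$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_B$. We have $p_t=\lambda(u_t)Y(p)+O(|\zeta|)$, and likewise for $p_s$. Let $\ell(s)$ be the length of $p(s,\cdot)$. Since $|Y|$ is comparable to $|dB|$ and the derivative of $Y$ vanishes at the limit points, we have
\[
\ell\le C(g+\nu)+o(1)\ell,\qquad 0=\int p_t\,dt=\A\,Y(\bar p)+O(\nu)+o(1)\ell .
\]
Hence $g+\ell\le C\nu$, and then $|\bar p'|\le C\nu$. Next, $B(p)-B(\bar p)=O(g\ell+\ell^2)$, and the integral of $d\phi+\kappa\,d\theta/x$ over the loop is $1+O(\ell^2)$. With \eqref{e:model} this proves \eqref{e:mean}.

Suppose that $D\le C\nu^2$ for all large $s$. Then for some $c>0$ we have
\begin{equation}\label{e:decay}
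D(s+s')\le e^{-cs'}D(s)\qquad\text{for large $s$ and all }s'\ge0 .
\end{equation}
On the other hand, in the frame $(\partial_x,J\partial_x)$ equation \eqref{e:zeta} gives $|\zeta_s+i\zeta_t|\le C|\zeta|$. The function $m(s)=\int\log|\zeta(s,t)|\,dt$ is continuous. Outside a discrete set it satisfies $m'=2\pi\operatorname{wind}\zeta(s,\cdot)+O(1)$, so $m'\ge-C$ by \eqref{e:winding}. Jensen's inequality gives $\nu\ge e^{-Cs}$ for large $s$, and hence a lower bound of the same form for $D$. So there are $s_k\to\infty$ with $D(s_k-1)\le CD(s_k)$.

The sections $\zeta(s_k+s,t)/\sqrt{D(s_k)}$ are bounded in $L^2((-1,\infty)\times S^1)$ and have norm $1$ on $(0,\infty)\times S^1$. By \eqref{e:decay} their tails are uniformly small. A subsequence therefore converges in $C^\infty_{loc}$ to a nonzero $L^2$ section $\zeta_\infty$ over a limit orbit. Along this orbit, identify $\xi$ with the tangent plane of the annulus. The linearized flow is then the identity, so \eqref{e:zeta} becomes
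\[
\partial_s\zeta_\infty=-J(t)\partial_t\zeta_\infty .
\]
The kernel of $-J(t)\partial_t$ consists of the constants. It is two-dimensional and has winding number zero, so every negative eigenvalue has negative winding number. Only negative eigenvalues occur in the eigenvector expansion of $\zeta_\infty$, and the leading term dominates as $s\to\infty$. Thus $\zeta_\infty(s,\cdot)$ has negative winding number for large $s$. This contradicts \eqref{e:winding}.

Finally, if the limit orbits lay over $\Gamma$, we would have $T=\frac34\le B(\bar p)$. Then \eqref{e:mean} would give $D\le C\nu^2$.
\end{proof}

Let $K$ be the union of the meridians over $Q$. It is a copy of $S^1\times Q$.

\begin{lemma}\label{l:every-plane}
For every $J$, every plane for $(\lambda_B,J)$ in $\T$ of energy at most $1$ has limit set $K$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:function}(2) and \ref{l:plane-estimates}, we have $T=1$ and $L(\bar p)\subset Q$. The Hessian of $B$ at $\bar p$ tends to zero, so \eqref{e:mean} gives $|(g^2)'|\le o(1)\nu^2$. Since $g\to0$, it follows that $g^2=o(D)$.

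Consider $\Theta=1-B(\bar p)-D/2$. At a large time with $\Theta\le0$ we have
\[
0<D/2\le B(\bar p)-\A\le C\nu^2 .
\]
At such a time $g\le o(1)\nu$, and so $\Theta'\ge\nu^2/2-Cg\nu>0$. Thus once $\Theta$ is positive at a large time, it stays positive. By Lemma \ref{l:plane-estimates}, the displayed inequality cannot hold at all large times. So eventually $\Theta>0$, and in particular $B(\bar p)<1$. Lemma \ref{l:function}(3) now gives $L(\bar p)=Q$, that is, $L(u)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Take $\lambda=\lambda_B$ and fix $J$. By Lemma \ref{l:every-plane}, it suffices to find a plane in $\T$ of energy at most $1$.

Let $\eta>0$ be small. The critical points of $B$ in $\{B\le1+\eta\}\setminus\Gamma$ lie close to $Q$. By an arbitrarily $C^\infty$-small perturbation near $Q$ we obtain a function $B'$ whose critical points in $\{B'\le1+\eta\}\setminus\Gamma$ are nondegenerate and have small Hessian. We may assume that the path of Lemma \ref{l:function}(4) lies in $\{B'<1+\eta\}$. We will find a plane for $(\lambda_{B'},J)$ in $\T$ of energy at most $1+\eta$. Letting $\eta\to0$ and $B'\to B$ then finishes the proof, by Lemma \ref{l:compactness}.

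Choose a smooth path $J_\tau$ in $\J(M,\xi)$ with $J_1=J$, such that on $\T$ the structure $J_0$ is the lift of $i$ from the $z$-disk. Let $I\subset[0,1]$ be the set of $\tau$ for which $(\lambda_{B'},J_\tau)$ has a plane in $\T$ of energy at most $1+\eta$. By Lemma \ref{l:compactness}, $I$ is closed.

We show that $0\in I$. The structure $J_0$ is invariant under rotation in $\phi$, and \eqref{e:model} is a rescaled prequantization form. By \cite[Theorem 3.1]{siefring}, each upward gradient line of $\log B'$, for the induced metric on the open annulus, lifts to a pseudoholomorphic cylinder whose energy is the limit of $B'$ along the line. Near $x=0$ the gradient lines are $\theta=\mathrm{const}$. Their lifts are the punctured disks $z\mapsto(\kappa|z|^2/4+\mathrm{const},\theta,z)$, so these cylinders extend to planes. The lines coming from $x=0$ cannot cross the critical circle $\Gamma$. If they all entered $\{B'>1+\eta\}$, the gradient flow would carry a circle $\{x=\delta\}$ to an essential circle in $\{0<x<4\}\cap\{B'>1+\eta\}$. Such a circle would meet the path of Lemma \ref{l:function}(4), which is impossible. So one of the planes has energy at most $1+\eta$.

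It remains to show that $I$ is open. Let $u$ be a plane corresponding to $\tau\in I$. By Lemma \ref{l:plane-estimates} its limit set does not lie over $\Gamma$, so it is the meridian over a nondegenerate critical point with small Hessian. The linearized flow along this meridian is that of $Y$ at the critical point. The orbit is therefore nondegenerate, and its Conley--Zehnder index relative to $\partial_x$ satisfies $|\mu|\le1$. By \cite{hwz1,hwz2}, the plane converges exponentially, and for large $s$ the winding number of $\zeta(s,\cdot)$ is that of an eigenvector with negative eigenvalue. It is thus at most $\lfloor\mu/2\rfloor\le0$. By \eqref{e:winding}, $\mu\in\{0,1\}$ and $\pi\circ du$ has no zeros.

So $u$ is an immersion transverse to the Reeb vector field. It cannot touch the invariant torus $\partial\T$ from the inside, and the closure of its image lies in the interior of $\T$. Its Fredholm index is $(\mu+2)-1\ge1$. By Wendl's criterion \cite[Theorem 1]{wendl}, an immersed plane of positive index with a nondegenerate limit orbit is regular, without any genericity assumption. The implicit function theorem gives, for all nearby $\tau$, uniformly close planes with the same limit orbit. They lie in $\T$ and have the same energy. Hence $I$ is open, and $1\in I$.
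\end{proof}

\end{document}
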